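\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\breve{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fac}{F^{\mathrm{ac}}}

\begin{document}

\title{Semi-stable models of Lubin-Tate spaces\\ with level three in every height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Lubin-Tate space with level $K_1(\fp^3)$ has a
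semi-stable model over a finite extension of the base field, for every
height and every non-archimedean local field. Residue characteristic two
is allowed. For arbitrary $n$, we show that the space with level
$K_1(\fp^n)$ and height $h>n$ is the product of a polydisk and an
iterated fibration in annuli which does not depend on $h$. This
determines its cohomology. All arguments are local.
\end{abstract}

\section*{Introduction}
Fix a non-archimedean local field $K$ whose residue field has $q$
elements and characteristic $p$, and write $\fp=(\varpi)$ for the maximal
ideal of $\cO_K$. For $h\geq 2$ and $n\geq 1$, let
$K_1(\fp^n)\subset \mathrm{GL}_h(\cO_K)$ consist of the matrices whose
last row is $(0,\ldots,0,1)$ modulo $\fp^n$. The connected Lubin-Tate
space $\mathbf{X}^h_1(\fp^n)$ with this level classifies deformations of
a one-dimensional formal $\cO_K$-module of height $h$ together with a
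point of exact order $\varpi^n$. It has dimension $h-1$ over
$\widehat{K}^{\mathrm{ur}}$. It is the generic fiber of Drinfeld's model
$\Spf R_{h,n}$, which is regular but in general has a highly non-reduced
special fiber.

In \cite{IT}, Imai and Tsushima construct the stable model of the curve
$\mathbf{X}^2_1(\fp^3)$ for every $K$. Weinstein \cite{Wei} treats
Lubin-Tate curves of all levels when $p\neq 2$. For curves, the existence
of a semi-stable model is known beforehand. In higher dimension the
existence is itself a problem. Good models in every height are available
at tame levels (cf.\ \cite{Yos}, \cite{HR}). At deeper levels, many
affinoids with interesting reductions have been found (cf.\ \cite{BW},
\cite{ITtame}, \cite{ITwild}, \cite{Tok}), but we know of no published
semi-stable model of the whole space. Our aim is to remove the restriction
on the height at level three.

\begin{mainthm}[Theorem \ref{main}]
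There is a finite extension $F$ of $\widehat{K}^{\mathrm{ur}}$ with the
following property. For all $h\geq 3$ and $n\leq 3$, there is a projective
morphism
\[
 \mathcal{X}\longrightarrow \Spec (R_{h,n}\otimes \cO_F),
\]
which is an isomorphism after inverting $\varpi$, such that $\mathcal{X}$
is regular and its special fiber is a reduced divisor with simple normal
crossings.
\end{mainthm}

The completion of $\mathcal{X}$ along the fiber over the closed point is
then a semi-stable formal model of $\mathbf{X}^h_1(\fp^n)_F$. There is no
assumption on $p$, on $q$, or on the characteristic of $K$.

The method has two parts. The first part works at every level. The
universal formal $\cO_K$-module is homogeneous, so one can rescale its
coordinate until the given torsion point becomes $1$. This lowers the
level by one and the dimension by one. We deduce that, for $h>n$,
\[
 \mathbf{X}^h_1(\fp^n)\simeq
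 \mathbf{N}_n\times(\textrm{open unit polydisk of dimension } h-n-1),
\]
where $\mathbf{N}_n\to\mathbf{N}_{n-1}\to\cdots\to\mathbf{N}_0=\mathrm{pt}$
is a tower of fibrations in open annuli, and $\mathbf{N}_n$ is independent
of $h$. The decomposition holds on Drinfeld's models. For $h=n$, the last
fibration is replaced by a tame Kummer covering of an open subspace. Hence
a semi-stable model at level $n$ is obtained from a semi-stable model of
$\mathbf{N}_{n-1}$ on which the inner radius of the annulus is a monomial.
If $n=3$, this is a question on a surface, whatever $h$ is.

The second part answers that question. We show that an ideal supported on
the special fiber of a semi-stable relative surface becomes invertible on
a semi-stable modification, after a finite base change. In characteristic
zero, relative principalization is known in every dimension \cite{ATWrel}.
Our proof adapts Hironaka's preparation of the characteristic polygon
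\cite{Hir}, and uses weighted blow-ups in the spirit of \cite{ATWwt} and
\cite{AQS}. The main point is that the preparation can be completed over a
finite extension of the base.

The paper is arranged as follows. Section \ref{prel} collects the facts
that we use. In Section \ref{loc}, we construct local models for
$R_{h,n}$. Section \ref{princ} is devoted to relative surfaces. The main
theorem is proved in Section \ref{sst}. In Section \ref{coh}, we show that
the cohomology of $\mathbf{X}^h_1(\fp^n)$ for $h>n$ is an exterior algebra
on $n$ Kummer classes.

Finally, we say what is not done here. One would like to have the theorem
for all $n$. For $n\geq4$ and $h \geq n$, we only reduce it to
principalization in relative dimension $n-1$ (Remark \ref{higher}). Also,
unlike the model of \cite{IT}, our models depend on choices. We do not
claim that they are equivariant, and we do not list their components.

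\subsection*{Notation}
We write $\bO$ for the ring of integers of the completed maximal
unramified extension $\widehat{K}^{\mathrm{ur}}$, and $\kappa$ for its
residue field. The letter $F$ stands for a finite extension of
$\widehat{K}^{\mathrm{ur}}$, with ring of integers $\cO$ and uniformizer
$\pi$. Let $v$ be the $\mathbb{Q}$-valued valuation on an algebraic closure
$\Fac$, and let $\mathbf{C}$ be the completion of $\Fac$. To
\emph{enlarge} $F$ means to replace it by a finite extension and to base
change all objects.

A \emph{modification} of an $\cO$-scheme $S$ is a projective morphism
$S'\to S$, with $S'$ flat over $\cO$, which is an isomorphism on generic
fibers. A Noetherian flat $\cO$-scheme is \emph{semi-stable} if it is
regular and its special fiber is a reduced divisor with simple normal
crossings. An ideal is \emph{vertical} if it contains a power of $\pi$.
We put $d_i=q^i-1$.

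\section{Preliminaries}\label{prel}
\subsection{The universal deformation}
Fix $h\geq2$ and indeterminates $u=(u_1,\ldots,u_h)$, and put $u_i=0$ for
$i>h$. Define $f_0=1$ and $\varpi f_i=\sum_{j<i}f_ju_{i-j}^{q^j}$. By
\cite[Propositions 5.7 and 12.10]{GH}, the series $\sum f_iX^{q^i}$ is the
logarithm of a formal $\cO_K$-module over $\cO_K[u]$, whose specialization
at $u_h=1$ is the universal deformation in height $h$ over
$\bO[[u_1,\ldots,u_{h-1}]]$. We put
\[
 \Phi_n(u,X)=\frac{[\varpi^n](X)}{[\varpi^{n-1}](X)},\qquad
 R_{h,n}=\bO[[u_1,\ldots,u_{h-1},X]]/(\Phi_n|_{u_h=1}).
\]
The space $\mathbf{X}^h_1(\fp^n)$ is the generic fiber of $\Spf R_{h,n}$.
For $h=2$, this is the presentation in \cite[1.1]{IT}. We write
\[
 u\star X=(u_1X^{d_1},\ldots,u_hX^{d_h}).
\]

\begin{lem}\label{homog}
There are $\phi_n\in\cO_K[[U_1,\ldots,U_h]]$ with constant term $\varpi$
such that $\Phi_n(u,X)=\phi_n(u\star X)$. Modulo
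$(\varpi,U_1,\ldots,U_h)^2$, we have
\[
 \phi_1\equiv\varpi+U_1+\cdots+U_h,\qquad
 \phi_n(U)=\Phi_{n-1}(U,\phi_1(U))\equiv\varpi\quad(n\geq2).
\]
The ring $R_{h,n}$ is regular with parameters $u_1,\ldots,u_{h-1},X$.
\end{lem}
\begin{proof}
Give $u_i$ the degree $d_i$. Then $f_i$ is homogeneous of degree $d_i$, so
the coefficient of $X^{j+1}$ in $[\varpi](X)$ is homogeneous of degree $j$.
This gives $\phi_1$. Modulo $(u)^2$ we have $f_i\equiv u_i/\varpi$ for
$i\geq1$, and hence
$[\varpi](X)\equiv\varpi X+\sum(1-\varpi^{d_i})u_iX^{q^i}$. For $n\geq2$,
the identity $\Phi_n(u,X)=\Phi_{n-1}(u,X\phi_1(u\star X))$ shows that we can
take $\phi_n(U)=\phi_{n-1}(U\star\phi_1(U))$. The congruences follow.
Since $d_h\geq2$, the series $\Phi_n|_{u_h=1}$ is congruent to $\varpi$
modulo the square of the maximal ideal. This gives the last claim.
\end{proof}

\subsection{Results on extensions of the base}
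We call an $\cO$-scheme of finite type \emph{log smooth} if it is log
smooth over $\cO$ for an fs log structure which is trivial on the generic
fiber.

\begin{thm}[{\cite[Chapters II--IV]{KKMS}, \cite{Sai}}]\label{kkms}
After enlarging $F$, a log smooth $\cO$-scheme has a semi-stable
modification.
\end{thm}

Here self-intersections of components are removed, as usual, by a
preliminary barycentric subdivision.

\begin{lem}\label{epp}
Let $L\supset F$ be a complete discretely valued field with uniformizer
$\pi$, whose residue field is finite over $\kappa(x)$ or $\kappa((x))$.
Let finitely many elements $\alpha$ algebraic over $L$ be given. After
enlarging $F$, and $L$ accordingly, we have
$v(\alpha-\theta)\in v(F^\times)\cup\{\infty\}$ for all these $\alpha$ and
all $\theta\in L$. This persists under further enlargement.
\end{lem}
\begin{proof}
Let $L'$ be generated over $L$ by the $\alpha$. The largest perfect
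subfield of its residue field is $\kappa$. Under this condition, Epp's
theorem (\cite{Epp}, \cite{Kuh}) gives a finite extension $F'/F$ such that
$L'F'$ and $F'$ have the same value group. The same then holds for finite
extensions of $F'$, since they are totally ramified.
\end{proof}

\begin{lem}\label{max}
Let $p_1,\ldots,p_N$ be polynomials over $\Fac$, and let $\mathcal{D}$ be
the set of $\Fac$-points of a closed polydisk with radii in the value
group. Let $C\in\mathbb{Q}$, and let $\Theta\colon\bR^N\to\bR$ be
continuous and rational piecewise affine with finitely many pieces. Then
the function
$c\mapsto\Theta\bigl((\min\{v(p_k(c)),C\})_k\bigr)$ attains a maximum on
$\mathcal{D}$.
\end{lem}
\begin{proof}
The valuations of the $\Fac$-points of a closed subvariety of a torus are
the rational points of a finite union of rational polyhedra (\cite{BG},
\cite[Chapter 3]{MS}). Apply this to the intersections of the graph of
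$(p_k)$ with the coordinate torus orbits. It follows that the vectors
$(\min\{v(p_k(c)),C\})_k$ for $c\in\mathcal{D}$ are the rational points of
a bounded finite union of closed rational polyhedra. On such a set,
$\Theta$ has a maximum at a rational point.
\end{proof}

\section{Local models of Lubin-Tate spaces}\label{loc}
For a ring $A$ and $g_1,\ldots,g_n\in A$, we put
\begin{equation}\label{plus}
 A(g_1,\ldots,g_n)=A[t,z_1,\ldots,z_n]/(g_i-t^{d_i}z_i\mid 1\leq i\leq n).
\end{equation}
This is a cobordant blow-up in the sense of \cite{Wlo}. We also put
\[
 B_n=\bO[u_1,\ldots,u_h][[X]]/(\Phi_n).
\]

\begin{prop}\label{tower}
There are $\bO$-algebras $A_0,\ldots,A_h$ of finite type, with maximal
ideals $\fn_0,\ldots,\fn_h$, such that $A_0=\bO$ and the following holds
for $1\leq n\leq h$.
\begin{enumerate}
\item We have $A_n=A'_{n-1}(g_1,\ldots,g_n)$, where $\Spec A'_{n-1}$ is an
open neighborhood of $\fn_{n-1}$ in $\Spec A_{n-1}$, and the $g_i$
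generate $\fn_{n-1}A'_{n-1}$.
\item We have $\fn_n=(t,z_1,\ldots,z_n)$, and $A_n$ is regular of dimension
$n+1$ at $\fn_n$.
\item There is an $\bO$-homomorphism $\rho_n\colon A_n\to B_n$ with
\[
 \rho_n(t)=X,\qquad \rho_n(z_i)\equiv u_i \bmod (u_1X,\ldots,u_hX).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$. By Lemma \ref{homog}, the ring
$C_n=\bO[[U]]/(\phi_n)$ is regular with parameters $U_1,\ldots,U_h$. Let
$\fm$ be its maximal ideal. The same lemma gives homomorphisms
\begin{align*}
 \beta&\colon C_n\to B_n;\quad U\mapsto u\star X,\\
 \gamma&\colon B_{n-1}\to C_n;\quad u\mapsto U,\ X\mapsto\phi_1(U)
 \qquad(n\geq2).
\end{align*}
Let $\psi\colon A_{n-1}\to C_n$ be $\gamma\rho_{n-1}$ if $n\geq2$, and the
structure map if $n=1$. Modulo $\fm^2$, we have
$\psi(\varpi)\equiv-\sum U_j$ if $n=1$. If $n\geq2$, we have
$\psi(t)\equiv\sum U_j$ and $\psi(z_i)\equiv U_i$ for $i\leq n-1$. Hence
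$\psi$ identifies the completion of $A_{n-1}$ at $\fn_{n-1}$ with
$C_n/(U_{n+1},\ldots,U_h)$. So we can choose
$g_1,\ldots,g_n\in\fn_{n-1}$ such that
\[
 \psi(g_i)\equiv U_i \bmod (U_{n+1},\ldots,U_h)+\fm^{q^n}.
\]
They generate $\fn_{n-1}$ on an affine open neighborhood $\Spec A'_{n-1}$,
and $\psi$ extends to $A'_{n-1}$. We define $A_n$ by 1. The ideal
$(t,z_1,\ldots,z_n)$ is maximal, and its height is at least
$(2n+1)-n=n+1$. This shows 2.

Since $d_j\geq q^n$ for $j>n$, we have
\[
 \beta\psi(g_i)\equiv u_iX^{d_i}\bmod X^{q^n}(u_1,\ldots,u_h).
\]
As $d_i<q^n$ for $i\leq n$, we can write $\beta\psi(g_i)=X^{d_i}u_i'$ with
$u_i'\equiv u_i$ modulo $(u_1X,\ldots,u_hX)$. We extend $\beta\psi$ to
$\rho_n$ by $t\mapsto X$ and $z_i\mapsto u'_i$.
\end{proof}

Let $\widehat{A}_n$ be the completion of $A_n$ at $\fn_n$.

\begin{thm}\label{locmod}
1. If $h>n$, there are isomorphisms of $\bO$-algebras
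\begin{align*}
 R_{h,n}&\simeq\widehat{A}_n[[T_1,\ldots,T_{h-n-1}]],\\
 \widehat{A}_n&\simeq
 \bO[[u_1,\ldots,u_n,X]]/\bigl(\Phi_n(u_1,\ldots,u_n,0,\ldots,0,X)\bigr).
\end{align*}
In particular $\widehat{A}_n$ is independent of $h$, and
$R_{h+1,n}\simeq R_{h,n}[[T]]$.\\
2. If $h=n$, then $R_{h,n}$ is the completion of $A_n/(z_n-1)$ at
$(t,z_1,\ldots,z_{n-1})$.
\end{thm}
\begin{proof}
Compose $\rho_n$ with the map $B_n\to R_{h,n}$ given by $u_h\mapsto1$.
Then $t\mapsto X$, and $z_i\mapsto u_i$ modulo $X$. If $h>n$, the images
of $t,z_1,\ldots,z_n$ and the elements $u_{n+1},\ldots,u_{h-1}$ generate
the maximal ideal. This gives a surjection
$\widehat{A}_n[[T_1,\ldots,T_{h-n-1}]]\to R_{h,n}$ between regular local
rings of dimension $h$, which must be an isomorphism. The second
isomorphism is obtained in the same way from $u_j\mapsto0$ for $j>n$.

If $h=n$, the image of $z_n$ is a unit. We write it as $\lambda^{d_n}$,
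which is possible since $p\nmid d_n$. Multiply the image of $t$ by
$\lambda$, and that of $z_i$ by $\lambda^{-d_i}$. We obtain a map
$A_n/(z_n-1)\to R_{n,n}$, which sends the $n$ generators
$t,z_1,\ldots,z_{n-1}$ of a maximal ideal to a regular system of
parameters. It is surjective on completions. The source therefore has
dimension $n$ and is regular, so the map on completions is an isomorphism.
\end{proof}

\section{Principalization on relative surfaces}\label{princ}
In this section we prove the following. The proof only uses that $F$ is
complete and discretely valued with algebraically closed residue field.

\begin{thm}\label{surf}
Let $S$ be a semi-stable $\cO$-scheme of finite type whose generic fiber is
smooth of pure dimension at most two. Let $I\subset\cO_S$ be a vertical
ideal. After enlarging $F$, there is a semi-stable modification $S'\to S$
such that $I\cO_{S'}$ is invertible.
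\end{thm}

The relative dimension is two until Subsection \ref{end}. A \emph{point}
means a closed point of the special fiber. It is called \emph{smooth} or
\emph{singular} according as the special fiber is. We keep the letter $I$
for the pull-back of $I$ to a modification.

\subsection{Charts and orders}
We recall some toric geometry over $\cO$ (cf.\ \cite[Chapter IV, \S3]{KKMS}).
We use two-dimensional polyhedra $\Delta\subset\bR^2$ with vertices in
$v(F^\times)^2$ of three kinds: bounded \emph{polygons}, the
\emph{quadrant} $\bR_{\geq0}^2$, and \emph{half-strips}
\begin{equation}\label{strip}
 \{(a,b)\mid 0\leq a\leq r,\ b\geq\sigma a\}\qquad(\sigma\in\mathbb{Q}).
\end{equation}
We consider them up to $\mathrm{GL}_2(\bZ)$ and translations, that is, up
to monomial changes of coordinates. For $w=(a,b)$ and $c\in F^\times$, put
$v_w(cx^iy^j)=v(c)+ia+jb$. Let $\cO[\Delta]$ be spanned by the monomials
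with $v_w\geq0$ on $\Delta$. Its completion $\cO[[\Delta]]$ at the
torus-fixed point consists of the formal sums of such monomials. These
rings are normal, and their formation commutes with enlarging $F$.

For a series $f$, let $v_w(f)$ be the minimum over its terms. We write
$v_a(f)$ if $f$ does not involve $y$. For a nonzero ideal $I$ we put
$\tau_I(w)=\min_{f\in I}v_w(f)$. This is a minimum of finitely many rational
affine functions, and it can be computed on generators.

Let $\varphi\geq0$ be a bounded function on $\Delta$ which is a minimum of
finitely many rational affine functions. Its domains of linearity subdivide
$\Delta$. We enlarge $F$ so that all vertices lie in $v(F^\times)^2$. For a
sufficiently divisible integer $e>0$, the normalized blow-up of the
vertical ideal
\[
 \fa(e\varphi)=\{f\in\cO[[\Delta]]\mid v_w(f)\geq e\varphi(w)
 \textrm{ for all }w\in\Delta\}
\]
is the toric modification given by this subdivision. Its fiber over the
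closed point is the union of the orbits of the cells which meet the
interior of $\Delta$. A two-dimensional cell $\Delta'$ gives one point,
with complete local ring $\cO[[\Delta']]$. A bounded edge gives a copy of
$\mathbb{G}_m$, along which the toric scheme is
$\{t_1t_2=c\}\times\mathbb{G}_m$. Vertices and rays give smooth points. If
$\varphi$ vanishes on the boundary of $\Delta$, then $\fa(e\varphi)$ is
supported at the closed point.

A \emph{chart} at a point $P$ of $S$ is an $\cO$-isomorphism
$\widehat{\cO}_{S,P}\simeq\cO[[\Delta]]$, with $\Delta$ of one of the three
kinds. We call a flat $\cO$-scheme of finite type with smooth generic fiber
\emph{locally toric} if every point has a chart. A chart at each singular
point is regarded as part of the data. Normalized blow-ups can be computed
in charts, since our schemes are excellent.

\begin{defn}
Let $S$ be locally toric and $I$ vertical. We define the \emph{order} at a
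point $P$ as follows.
\begin{enumerate}
\item If $P$ is smooth, write $I=cJ$ near $P$, with $c\in\cO$ and
$\bar{J}=J\bmod\pi$ nonzero. The order is $\ord_P\bar{J}$.
\item If the chart is \eqref{strip} and $\tau_I$ is affine on the bounded
edge, the order is the least $j$ such that an element of $I\cO[[\Delta]]$
has a term $cx^iy^j$ with $v_w(cx^iy^j)=\tau_I(w)$ on that edge.
\item If the chart is a polygon and $\tau_I$ is affine, the order is $0$.
\end{enumerate}
In the remaining cases the order is $\infty$.
\end{defn}

The order is unchanged when $F$ is enlarged. If $\sigma=0$ in 2, it is the
order of vanishing of $(cx^i)^{-1}I$ on the singular curve. The order is
$0$ if and only if $I$ is invertible at $P$. Indeed, in order $0$ the ideal
is generated by a monomial. Conversely, a generator $f$ of $I$ divides a
constant, so that $w\mapsto v_w(f)$ is bounded, concave and convex.

\begin{lem}\label{weier}
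Suppose that $P$ has the chart \eqref{strip} and order $m$, where
$0<m<\infty$.
\begin{enumerate}
\item The ideal $I\cO[[\Delta]]$ has finitely many generators $\mu G_k$,
where $\mu=cx^i$ and
\begin{equation}\label{Gk}
 G_k=y^m+G_{k1}(x)y^{m-1}+\cdots+G_{km}(x),
\end{equation}
with $v_a(G_{kj})>j\sigma a$ for $0<a<r$.
\item Call a series $\theta(x)$ \emph{admissible} if $v_a(\theta)>\sigma a$
for $0<a<r$. For such $\theta$, the substitution $y\mapsto y+\theta$ is an
automorphism of $\cO[[\Delta]]$, and preserves the form \eqref{Gk}.
\item The ideal $I$ is invertible at the generic point of the singular
curve through $P$.
\item On the component of the special fiber attached to $a=0$, consider the
formal branches at $P$ other than the singular curve. Those on which
$\bar{J}$ vanishes correspond, with multiplicities, to the common
irreducible factors of the reductions of the $G_k$ in $\kappa((x))[y]$.
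The symmetric statement holds for $a=r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be the denominator of $\sigma$. Let $B$ be the complete local
ring of series in $x^{\pm1/\nu}$ with $v_a\geq0$ on $[0,r]$, and put
$\tilde{y}=yx^{-\sigma}$. The ring $B[[\tilde{y}]]$ is graded by
$\nu^{-1}\bZ/\bZ$, with $x^i\tilde{y}^j$ in degree $i-j\sigma$. Its part of
degree zero is $\cO[[\Delta]]$.

Let $\mu y^m$ be a term as in the definition of the order. For
$f\in I\cO[[\Delta]]$, the quotient $f/(\mu x^{m\sigma})$ lies in
$B[[\tilde{y}]]$ and has the degree of $\tilde{y}^m$. Its image in
$\kappa[[\tilde{y}]]$ has order at least $m$, with equality for some $f$.
Adding this $f$ where necessary, we find generators for all of which
equality holds. Weierstrass division by a homogeneous element respects the
grading, because it is unique. This gives 1. The same division on the
component attached to $a=0$, with $x$ inverted, gives 4. Claim 2 holds
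because $\theta x^{-\sigma}$ lies in the maximal ideal of $B$ and has the
degree of $\tilde{y}$. Finally, $G_k/y^m$ is a unit at the generic point of
the singular curve, which gives 3.
\end{proof}

If all orders are finite, it follows that only finitely many singular
points have positive order. As the order is upper semi-continuous on the
smooth locus, it is then bounded.

At a smooth point of order $m>0$, choose coordinates such that
$\bar{J}\bmod x$ has order $m$. Then $J\cO[[x,y]]$ also has generators of
the form \eqref{Gk}, by ordinary Weierstrass preparation.

In either case, let $w=(a,b)$ be a rational point with $v_w(G_k)=mb$ for
all $k$. Take $c_1,c_2\in\Fac$ of valuations $a,b$. The \emph{initial forms}
at $w$ are the reductions $H_k$ of $c_2^{-m}G_k(c_1X,c_2Y)$. They are monic
of degree $m$ in $Y$. Their coefficients lie in $\kappa[X^{\pm1}]$ if $w$ is
an interior point, in $\kappa((X))$ if $a=0$, and in $\kappa((X^{-1}))$ if
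$a=r$. We say that $w$ is \emph{solvable} if there is $\eta$ in this
coefficient ring, possibly zero, such that $H_k=(Y-\eta)^m$ for all $k$.

\begin{lem}\label{edge}
Let $\xi$ be a bounded edge of a subdivision of $\Delta$ which meets the
interior of $\Delta$, such that $\xi+\bR_{\geq0}(0,1)$ is a two-dimensional
cell. Suppose that $v_w(G_k)=mb$ on $\xi$ for all $k$, and that a rational
inner point of $\xi$ is not solvable. Then the order is less than $m$ at
the point of this cell and at all points of the orbit of $\xi$.
\end{lem}
\begin{proof}
The initial forms $H_k$ at the inner point come from the terms with
$v_w=mb$ on the whole of $\xi$. They are not all equal to $Y^m$. This is
the assertion at the point of the half-strip.

Let $i/\nu$ be the slope of $\xi$ in lowest terms. Then $Z=X^i/Y^\nu$ is a
coordinate on the orbit of $\xi$. The order at $Z=z$ is the least
multiplicity of $z$ as a root of the $H_k/Y^m$. These are polynomials in
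$Z$ of degree at most $m/\nu$ with constant term $1$. So the order is at
most $m$, and equality would force $\nu=1$ and $H_k=(Y-z^{-1}X^i)^m$ for
all $k$.
\end{proof}

\subsection{Curves of maximal order}
In this subsection and the next two, $S$ is locally toric, $m\geq1$, and
all orders are at most $m$. We call an irreducible closed curve $\Gamma$
in the special fiber \emph{bad} if it meets the smooth locus and $\bar{J}$
has multiplicity $m$ along it. There are finitely many bad curves. If there
are none, only finitely many points have order $m$.

Let $R$ be a two-dimensional regular local $\cO$-algebra such that $R/\pi$
is a discrete valuation ring. Let $J\subset R$ be an ideal whose image in
$R/\pi$ has order $m$. A \emph{center} is an ideal $(y,c)$ such that
$(y,\pi)$ is the maximal ideal, $0\neq c\in\pi\cO$ and $J\subset(y,c)^m$.
We have $R[y/c]/(\pi)=k_R[Y]$, where $k_R$ is the residue field. The image
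of $c^{-m}J$ generates an ideal of $k_R[Y]$, the \emph{initial ideal}. It
contains a polynomial of degree $m$. We call the center \emph{final} if the
initial ideal is not of the form $((Y-\eta)^m)$ with $\eta\in k_R$.

A final center remains final when $F$ is enlarged. It also remains final
under a flat local extension $R\to R'$ with $\fm_RR'=\fm_{R'}$ and
separable residue extension. Indeed, $(Y-\eta)^m\in k_R[Y]$ implies that
$\eta$ is purely inseparable over $k_R$.

\begin{lem}\label{unique}
There is at most one final center.
\end{lem}
\begin{proof}
Let $(y,c)$ and $(y',c')$ be final centers with $v(c)\leq v(c')$. Write
$y'=\lambda y+\lambda'c''$ with units $\lambda,\lambda'$ and
$c''\in\pi\cO$. If $v(c'')<v(c)$, then $(y,c'')=(y',c'')$ is a center whose
initial ideal is divisible both by $Y^m$ and by
$(\bar\lambda Y+\bar\lambda')^m$. This is impossible by degree. Hence
$(y,c)=(y',c)$. If $v(c)<v(c')$, the initial ideal of this center is
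generated by the $m$-th power of the class of $y'/c$, contrary to finality.
\end{proof}

\begin{lem}\label{curve}
Let $\Gamma$ be a bad curve, and $R$ the local ring of $S$ at its generic
point. After enlarging $F$, there is a final center $(y_\Gamma,c_\Gamma)$
in $R$. At each smooth point $P$ of $S$ on $\Gamma$, the curve $\Gamma$ is
smooth, and we can take for $y_\Gamma$ an element of $\cO_{S,P}$ lifting a
local equation of $\Gamma$. Then $J\subset(y_\Gamma,c_\Gamma)^m$ in
$\cO_{S,P}$.
\end{lem}
\begin{proof}
By a choice of \'etale coordinates, we write $\widehat{R}=W[[y]]$. Here $W$
is a complete discrete valuation ring over $\cO$ with uniformizer $\pi$ and
residue field $\kappa(\Gamma)$. The ideal $J\widehat{R}$ is generated by
finitely many distinguished polynomials of degree $m$. Let $\alpha$ run
through all their roots. For $\theta\in\pi W$, the number
$\min_\alpha v(\alpha-\theta)$ is positive. It is bounded above because $J$
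is vertical. By Lemma \ref{epp}, we may assume that it always lies in
$v(F^\times)$. Take $\theta$ for which it is maximal, with value
$v(c_\Gamma)$. Then $(y-\theta,c_\Gamma)$ is a center. It is final, since
otherwise a lift of $\eta$ would improve $\theta$. Being an open ideal, it
comes from a final center in $R$.

Let $\bar{y}$ be a local equation of $\Gamma$ at $P$. As
$\ord_P\bar{J}\leq m$, we have $\ord_P\bar{y}=1$ and
$\bar{J}=(\bar{y}^m)$. Choose a lift $y\in\cO_{S,P}$ and $j\geq1$ such that
$(y_\Gamma,c_\Gamma)\subset(y,\pi^j)R$, with $j$ as large as possible. Up
to a unit, $y_\Gamma=y-\pi^j\lambda$ with $\lambda\in R$. The ideal
$(y,\pi^j)^m$ of $\cO_{S,P}$ is primary, so it contains $J$. Hence the
initial ideal of $(y,\pi^j)$ contains a monic polynomial of degree $m$ over
$\cO_{\Gamma,P}$.

Suppose $v(\pi^j)<v(c_\Gamma)$. Then this polynomial is
$(Y-\bar\lambda)^m$, so $\bar\lambda\in\cO_{\Gamma,P}$ by normality. If
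$\lambda'\in\cO_{S,P}$ lifts $\bar\lambda$, then
$(y_\Gamma,c_\Gamma)\subset(y-\pi^j\lambda',\pi^{j+1})R$. This contradicts
the choice of $j$. So $(y,\pi^j)R$ is the final center.
\end{proof}

\subsection{Analysis of the singular points}
Let $P$ be a singular point of order $m$, with chart \eqref{strip}. For an
admissible $\theta$, let $G^\theta_{kj}$ be the coefficients of
$G_k(x,y+\theta)$, and put
\begin{equation}\label{eps}
 \epsilon_\theta(a)=\min_{k,j}\frac{v_a(G^\theta_{kj})}{j}
 =\min_\alpha v_a(\alpha-\theta)\qquad(0\leq a\leq r).
\end{equation}
In the last expression, $\alpha$ runs through the roots of all $G_k$, and
$v_a$ is extended to a splitting field. After the substitution
$y\mapsto y+\theta$, the equalities $v_w(G_k)=mb$ hold for all $k$ exactly
when $b\leq\epsilon_\theta(a)$. The function $\epsilon_\theta$ is concave
and piecewise affine, with finitely many slopes, all in $(m!)^{-1}\bZ$. It
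exceeds $\sigma a$ on $(0,r)$. Since $I$ is vertical, it has an upper bound
independent of $\theta$ and of the enlargement of $F$.

\begin{prop}\label{prep}
After enlarging $F$, there is an admissible $\theta$ such that, after the
substitution $y\mapsto y+\theta$, no rational point of the graph of
$\epsilon_\theta$ over $[0,r]$ is solvable.
\end{prop}
\begin{proof}
First, we show how a solvable point improves $\theta$. Suppose that
$(a,\epsilon_\theta(a))$ is solvable, with $\eta=\sum\eta_iX^i$. We have
$\eta\neq0$ by the definition of $\epsilon_\theta$. Lift the nonzero terms
of $\eta$ to get $\theta'=\sum_{\eta_i\neq0}c_ix^i$ with
$v(c_i)+ia=\epsilon_\theta(a)$. We claim that
\begin{equation}\label{super}
 \epsilon_\theta(a')\leq\epsilon_\theta(a)+i(a'-a)
 \qquad\textrm{for $a'\in[0,r]$ and $\eta_i\neq0$}.
\end{equation}
If $a<r$, the series $\eta$ has a least exponent $i_0$. The reduction
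$(-\eta)^m$ of $G^\theta_{km}$ then has a term $X^{mi_0}$. This gives
\eqref{super} for $i=i_0$, and hence for all $i$ when $a'\geq a$. For
$a'<a$, we use the greatest exponent instead. By \eqref{super}, we have
$v_{a'}(\theta')\geq\epsilon_\theta(a')$ for all $a'$. Thus $\theta+\theta'$
is admissible, and
\begin{equation}\label{improve}
 \epsilon_{\theta+\theta'}\geq\epsilon_\theta\textrm{ on }[0,r],\qquad
 \epsilon_{\theta+\theta'}(a)>\epsilon_\theta(a).
\end{equation}

Next, we treat the end points. Apply Lemma \ref{epp} to the completions for
$v_0$ and $v_r$ of the fraction field of the ring of bounded series in $x$.
We may then assume that $\epsilon_\theta(0)$ and $\epsilon_\theta(r)$ lie in
$v(F^\times)$ for all admissible $\theta$ over $F$. So the improvement at
an end point is defined over $F$. Choose $\theta$ over $F$ which maximizes
$\epsilon_\theta(0)+\epsilon_\theta(r)$. By \eqref{improve}, neither end
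point is solvable. We change the chart so that this $\theta$ is $0$.

Let $\mathcal{H}$ be the set of Laurent polynomials $\theta$ over $\Fac$
with $v_a(\theta)\geq\epsilon_0(a)$ on $[0,r]$. For $\theta\in\mathcal{H}$,
we have $\epsilon_\theta\geq\epsilon_0$. The substitution replaces the
initial forms $H_k(Y)$ at $(0,\epsilon_0(0))$ by $H_k(Y+\bar\theta)$ with
$\bar\theta\in\kappa((X))$. Hence $\epsilon_\theta(0)=\epsilon_0(0)$, and
this end point stays non-solvable. The slope of $\epsilon_\theta$ at $0$ is
$\min\ord_X(\bar\alpha-\bar\theta)$, where $\bar\alpha$ runs through the
roots of all $H_k$. This is bounded above independently of $\theta$.
Otherwise all $\bar\alpha$ would coincide and lie in the complete field
$\kappa((X))$, and the end point would be solvable. The same argument
applies at $r$. By concavity, there is an integer $M$ such that all slopes
of all $\epsilon_\theta$ with $\theta\in\mathcal{H}$ lie in
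\[
 \Sigma=[-M,M]\cap(m!)^{-1}\bZ.
\]

Let $\mathcal{H}_M\subset\mathcal{H}$ consist of the elements
$\sum_{|i|\leq M}c_ix^i$. This is a closed polydisk. Put
\[
 \Theta(\theta)=\sum_{\lambda\in\Sigma}\
 \max_{0\leq a\leq r}\bigl(\epsilon_\theta(a)-\lambda a\bigr).
\]
The coefficient of $x^i$ in $G^\theta_{kj}$ is a polynomial in the
coefficients of $\theta$. In \eqref{eps}, only those with $|i|\leq jM$
matter. By the upper bound on $\epsilon_\theta$, their valuations may be
truncated at a large constant. So $\Theta$ has a maximum on
$\mathcal{H}_M$ by Lemma \ref{max}. Let $\theta$ attain it.

Suppose that a point of the graph with $0<a<r$ is solvable. By
\eqref{super}, the exponents of $\theta'$ lie between the two one-sided
slopes of $\epsilon_\theta$ at $a$. Hence
$\theta+\theta'\in\mathcal{H}_M$. A concave function with slopes in $\Sigma$
is determined by the summands of $\Theta$. So \eqref{improve} gives
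$\Theta(\theta+\theta')>\Theta(\theta)$, which is a contradiction.
\end{proof}

\begin{prop}\label{step1}
After enlarging $F$, there is a locally toric modification of $S$ on which
all orders are at most $m$, and only finitely many points, all smooth, have
order $m$.
\end{prop}
\begin{proof}
Let $\mathcal{P}$ be the finite set of singular points of order $m$. By
Lemma \ref{weier}.4, a bad curve contains no other singular point. Two bad
curves do not meet at a smooth point, since the order there is at most $m$.
By Lemma \ref{curve}, the final centers therefore define an ideal $\fa$ on
$S\setminus\mathcal{P}$ which is locally $(y_\Gamma,c_\Gamma)$ along each
bad curve $\Gamma$, and trivial elsewhere.

For $P\in\mathcal{P}$, change the chart as in Proposition \ref{prep}, and
write $\epsilon$ for the resulting function. We put
\[
 \varphi_P(a,b)=\min\{b,\epsilon(a)\}-\sigma a,\qquad
 \fa_P=\fa(e\varphi_P)\subset\widehat{\cO}_{S,P},
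\]
with one sufficiently divisible $e$ for all $P$.

We claim that $\fa_P$ and $\fa^e$ agree on the punctured spectrum of
$\widehat{\cO}_{S,P}$. Both are trivial on the generic fiber and on the
singular curve. Consider the component attached to $a=0$; the other one is
symmetric. If $\epsilon(0)=0$, then $\fa_P$ is trivial on it. So is $\fa$,
by Lemma \ref{weier}.4, since $(0,0)$ is not solvable. If
$\epsilon(0)=v(c)>0$, the same lemma shows that $y=0$ is a branch of a bad
curve $\Gamma$, and is the only such branch on this component. The ideal
$\fa_P$ is supported on this branch, and equals $(y,c)^e$ at its generic
point. There $(y,c)$ is a final center, since $(0,\epsilon(0))$ is not
solvable. So is $(y_\Gamma,c_\Gamma)$, since $\kappa((x))$ is separable over
$\kappa(\Gamma)$. The claim follows from Lemma \ref{unique}.

Let $\mathfrak{b}$ be the largest ideal on $S$ extending $\fa^e$. By the
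claim, we have
$\fm_P^j\widehat{\mathfrak{b}}_P\subset\fa_P\subset\widehat{\mathfrak{b}}_P$
for large $j$. Hence there is a vertical ideal on $S$ which extends $\fa^e$
and has completion $\fa_P$ at each $P\in\mathcal{P}$. Let $S'$ be its
normalized blow-up. We examine the new points.

Over a smooth point on a bad curve $\Gamma$, the scheme $S'$ is the blow-up
of $(y_\Gamma,c_\Gamma)$. The point $c_\Gamma/y_\Gamma=0$ has a half-strip
chart, and $J$ is generated by $y_\Gamma^m$ there. The other points are
smooth. At them, the reduction of $c_\Gamma^{-m}J$ contains a monic
polynomial of degree $m$ in $Y=y_\Gamma/c_\Gamma$. So the order is at most
$m$. A bad curve here would have the equation $Y=\eta$ with
$\eta\in\kappa(\Gamma)$, which is excluded by finality.

Over $P\in\mathcal{P}$, the two-dimensional cells are the polygon
$\{b\leq\epsilon(a)\}$ and the half-strips above the edges of the graph of
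$\epsilon$. At the point of the polygon, $I$ is generated by $\mu y^m$. The
half-strips and the edges of the graph give points of order less than $m$
by Lemma \ref{edge}. An inner vertex of the graph and the ray above it give
a copy of $\mathbb{G}_m\times\mathbb{A}^1$ in the smooth locus. On it,
$\bar{J}$ is generated by the initial forms at the vertex. They are monic
of degree $m$, and the vertex is not solvable. So the order is at most $m$,
and there is no bad curve.

Thus $S'$ has neither a bad curve nor a singular point of order $m$.
\end{proof}

\subsection{Analysis of the isolated points}

\begin{prop}\label{step2}
Suppose that only finitely many points, all smooth, have order $m$. After
enlarging $F$, there is a locally toric modification of $S$ on which all
orders are less than $m$.
\end{prop}
\begin{proof}
Let $P$ have order $m$. Choose coordinates $x,y$ and generators $G_k$ of $J$
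as in \eqref{Gk}. For $\eta\in x\kappa[[x]]$, let $\bar{G}^\eta_{kj}$ be the
coefficients of $\bar{G}_k(x,y+\eta)$. We define the \emph{slope} of $P$,
for these coordinates, by
\[
 s=\sup_\eta\ \min_{k,j}\frac{\ord_x\bar{G}^\eta_{kj}}{j}.
\]
For $s'>0$, the inner minimum is at least $s'$ if and only if all elements of
$\bar{J}(x,y+\eta)$ have order at least $ms'$ for the weights $(1,s')$. So
$s$ does not depend on the generators. If $s$ were infinite, we would have
$\bar{J}=((y-\eta)^m)$ by completeness, and a bad curve would pass through
$P$. Hence the supremum is attained, and $s$ is a positive element of
$(m!)^{-1}\bZ$. It suffices to construct a modification, trivial outside
$P$, after which the points over $P$ have order at most $m$, and those of
order $m$ are smooth, finite in number, and of slope less than $s$.

We may assume that $\eta=0$ attains the supremum. Write
$G_k=\sum c_{kij}x^iy^j$, and put
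\[
 \delta=\min_{k,\ i+js<ms}\frac{v(c_{kij})}{ms-i-js}>0.
\]
This is the largest number such that $v_{(\delta,s\delta)}(G_k)=ms\delta$
for all $k$. Let $\delta_0$ be its present value. The substitutions
\begin{equation}\label{subst}
 x\mapsto x+c,\quad y\mapsto y+\sum_{0\leq i<s}c_ix^i,\qquad
 v(c)\geq\delta_0,\quad v(c_i)\geq(s-i)\delta_0
\end{equation}
over $\Fac$ form a group, and they do not change the $\bar{G}_k$. Under
them, $\delta$ stays bounded because $J$ is vertical. Modulo any fixed
power of $\pi$, the new $c_{kij}$ are polynomials in $c$ and the $c_i$. By
Lemma \ref{max}, after enlarging $F$ and making a substitution, we may
assume that no substitution \eqref{subst} increases $\delta$.

We take the normalized blow-up of $\fa(e\varphi)$ for
$\varphi=\min\{b,sa,s\delta\}$. This ideal is supported at $P$, so it comes
from $S$. Let $\xi$ be the segment from $0$ to $w_0=(\delta,s\delta)$. The
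two-dimensional cells are
\[
 \xi+\bR_{\geq0}(1,0),\qquad \xi+\bR_{\geq0}(0,1),\qquad w_0+\bR_{\geq0}^2.
\]
On the first one $\tau_J=mb$, so its point has order $0$. The initial forms
at an inner point of $\xi$ are the parts of the $\bar{G}_k$ of weighted
degree $ms$. Such a point is not solvable, by the maximality of $s$. By
Lemma \ref{edge}, the second cell and $\xi$ give points of order less than
$m$.

The remaining points over $P$ form a plane $\Spec\kappa[X,Y]$ in the smooth
locus. There $\bar{J}$ is generated by the initial forms $H_k$ at $w_0$.
They are monic of degree $m$ in $Y$, so the order is at most $m$. Let $Q$
be a point of order $m$. Suppose that its slope, for the translates of $X$
and $Y$, is at least $s$, possibly infinite. Then a substitution
\[
 X\mapsto X+\lambda,\qquad Y\mapsto Y+\eta(X)\qquad
 (\lambda\in\kappa,\ \eta\in\kappa[[X]])
\]
removes all terms $X^iY^j$ with $i+js<ms$ from the $H_k$. This remains true
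if we drop the terms of $\eta$ of degree at least $s$. The resulting
substitution lifts to one of the form \eqref{subst}, because
$\delta\geq\delta_0$. The lift increases $\delta$, which is a
contradiction. So the slope of $Q$ is less than $s$. In particular no bad
curve passes through $Q$, and there are only finitely many such $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{surf}}\label{end}
Let the relative dimension be two. The charts of the semi-stable scheme $S$
are triangles, half-strips with $\sigma=0$, and quadrants. On the triangles
and the bounded edges, the $v_w$ are the monomial valuations attached to
the points of the dual complex. So $\tau_I$ is a function on the dual
complex, concave and rational piecewise affine on each simplex. We enlarge
$F$, and take the projective toroidal modification given by its domains of
linearity \cite[Chapter II]{KKMS}. It is locally toric, and all orders on it
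are finite, hence bounded. Applying Propositions \ref{step1} and
\ref{step2} repeatedly, we reach a locally toric modification $S_1$ on
which $I$ is invertible.

By Artin approximation \cite[Corollary 2.6]{Art}, a point of $S_1$ with
chart $\Delta$ has an \'etale neighborhood in common with the torus-fixed
point of $\Spec\cO[\Delta]$. Hence $S_1$, with the log structure given by
its special fiber, is log smooth outside finitely many points, whose charts
are half-strips \eqref{strip} with $\sigma\notin\bZ$. At such a point, the
function
\[
 \varphi(a,b)=\min\{b,\ \lceil\sigma\rceil a,\
 \sigma r+\lfloor\sigma\rfloor(a-r)\}-\sigma a
\]
vanishes on the boundary. It divides the half-strip into a triangle and two
half-strips with integral slopes. The corresponding modification of $S_1$
is therefore log smooth, and we conclude by Theorem \ref{kkms}.

Relative dimension zero is trivial, and relative dimension one is
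classical. We recall the argument. After subdividing the dual graph as
above, $I$ is invertible outside finitely many smooth points. At such a
point, $J\cO[[y]]$ is generated by distinguished polynomials of one degree
$m$. Their roots are not all equal, since $J$ is vertical. Let
$v(y-\theta)\geq v(c)$ be the smallest disk containing the roots. Blowing
up $(y-\theta,c)$ lowers $m$. We repeat this and apply Theorem \ref{kkms}.
\qed

\section{Semi-stable model of $\mathbf{X}^h_1(\fp^3)$}\label{sst}

\begin{lem}\label{annulus}
Let $A$ be an $\cO$-algebra of finite type with smooth generic fiber, and
let $g_1,\ldots,g_n\in A$ generate a vertical ideal. We put
\[
 A^+=A(g_1,\ldots,g_n),\qquad d=d_1\cdots d_n,\qquad
 I=(g_1^{d/d_1},\ldots,g_n^{d/d_n}).
\]
Suppose that $I$ is invertible on a semi-stable modification $S$ of
$\Spec A$. Then $\Spec A^+$ and $\Spec A^+/(z_n-1)$ have log smooth
modifications.
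\end{lem}
\begin{proof}
By \eqref{plus}, the element $t$ divides a power of $\pi$. So
$A^+[1/\pi]=A[1/\pi][t^{\pm1}]$. Let $S^+$ be the normalization of the
closure of the generic fiber in $S\otimes_AA^+$. It is a modification of
$\Spec A^+$. Locally on $S$, let $g$ generate $I$, and put $z=g/t^d$. We
have
\[
 z_i^{d/d_i}=(g_i^{d/d_i}/g)\,z,
\]
and the coefficients $g_i^{d/d_i}/g$ generate the unit ideal. Hence
$\cO_S[t,z_1,\ldots,z_n]$ and $\cO_S[t,z]$ have the same integral closure
in the generic fiber. So $S^+$ is locally the normalization of
\[
 \Spec\cO_S[t,z]/(t^dz-g).
\]
The function $g$ is a section of the log structure of $S$, because it
divides a power of $\pi$. The map $\mathbb{A}^2\to\mathbb{A}^1$ given by
$(t,z)\mapsto t^dz$ is log smooth, since $\bZ^2/\bZ(d,1)$ is torsion-free.
Its fs base change along $g$ is log smooth over $\cO$, hence normal, and
therefore equals $S^+$. The log structure is trivial on the generic fiber,
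where $t$ and $z$ are units. It is then the log structure given by the
special fiber, so the local structures glue.

For $A^+/(z_n-1)$, we again take the normalization of the closure of the
generic fiber in the base change to $S$. On this closure, $I$ is generated
by $t^d=g_n^{d/d_n}$, and $g$ is not a zero divisor. So the closure lies
over the open subscheme $S^\circ\subset S$ where $g_n^{d/d_n}$ generates
$I$. Over $S^\circ$ the $z_i$ are integral. Hence our modification is the
normalization of $S^\circ$ in the covering $t^{d_n}=g_n$. On $S^\circ$, the
function $g_n$ divides a power of $\pi$, and $d_n$ is prime to $p$. So this
covering is Kummer log \'etale, and the modification is log smooth.
\end{proof}

\begin{thm}\label{main}
There is a finite extension $F$ of $\widehat{K}^{\mathrm{ur}}$ such that
$\Spec(R_{h,n}\otimes_{\bO}\cO)$ has a semi-stable modification for all
$h\geq3$ and $n\leq3$.
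\end{thm}
\begin{proof}
First we fix $h\geq3$, and take the rings $A_n$ of Proposition
\ref{tower}. The generic fiber of $\Spec A_n$ is open in $\mathbb{G}_m^n$.
We show by induction on $n\leq3$ that, after enlarging $F$, the scheme
$\Spec(A_n\otimes\cO)$ has a semi-stable modification, and so does its
closed subscheme $z_n=1$ if $n\geq1$. This is clear for $n=0$.

Let $1\leq n\leq3$. The induction hypothesis gives a semi-stable
modification of $\Spec(A'_{n-1}\otimes\cO)$. Its relative dimension is
$n-1\leq2$. By Theorem \ref{surf}, we may assume that the ideal $I$ of Lemma
\ref{annulus} is invertible on it. Lemma \ref{annulus} and Theorem
\ref{kkms} complete the induction.

By Theorem \ref{locmod} and excellence, there is a regular homomorphism
$A_n\to R_{h,n}$ if $h>n$, and a regular homomorphism
$A_n/(z_n-1)\to R_{h,n}$ if $h=n$. They remain regular after tensoring with
$\cO$. The base change of a semi-stable modification by a regular morphism
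is a semi-stable modification. This proves the assertion for the given $h$.

Finally, we can run the construction for $h=3$ and $h=4$ and all $n\leq3$
over one field $F$. Indeed, in Theorem \ref{kkms} we may treat finitely many
log smooth schemes at once by taking their disjoint union. For $h>4$, the
ring $R_{h,n}$ is a power series ring over $R_{4,n}$ by Theorem
\ref{locmod}.1. So this $F$ works for all $h$.
\end{proof}

\begin{rem}\label{higher}
The bound $n\leq3$ enters only through the dimension in Theorem
\ref{surf}. If that theorem holds in relative dimension at most $n-1$, the
same proof gives a semi-stable modification for $R_{h,n}$ whenever
$h\geq n$. We do not know this hypothesis for any $n\geq4$.
\end{rem}

\section{Cohomology of $\mathbf{X}^h_1(\fp^n)$}\label{coh}
In this section, $n$ is arbitrary and $h>n$. Let $\mathbf{N}_i$ be the
generic fiber of $\Spf\widehat{A}_i$, as a Berkovich space. Let
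$\Lambda=\bZ/\ell^j\bZ$ for a prime $\ell\neq p$. We put
$X_i=[\varpi^{n-i}](X)\in R_{h,n}$ for $1\leq i\leq n$. These functions are
invertible on $\mathbf{X}^h_1(\fp^n)$. Let $D$ be the central division
algebra over $K$ of invariant $1/h$, so that $\cO_D^\times$ acts on
$R_{h,n}$.

\begin{thm}\label{cohthm}
1. The space $\mathbf{X}^h_1(\fp^n)$ is the product of $\mathbf{N}_n$ and
an open unit polydisk of dimension $h-n-1$. For $1\leq i\leq n$, there is a
continuous function $r_i\colon\mathbf{N}_{i-1}\to(0,1)$ such that
\[
 \mathbf{N}_i=\{(P,t)\in\mathbf{N}_{i-1}\times\mathbb{G}_m\mid
 r_i(P)<|t|<1\}.
\]
2. The Kummer classes of $X_1,\ldots,X_n$ give isomorphisms
\[
 H^i(\mathbf{X}^h_1(\fp^n)_{\mathbf{C}},\Lambda)\simeq
 \textstyle\bigwedge^i\bigl(\Lambda(-1)^{\oplus n}\bigr).
\]
The inertia group of $K$ and $\cO_D^\times$ act trivially on these groups.
\end{thm}
\begin{proof}
The product decomposition is Theorem \ref{locmod}.1. Over
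$\mathbf{N}_{i-1}$, the space $\mathbf{N}_i$ is defined by $|t|<1$ and
$|g_k/t^{d_k}|<1$ for $k\leq i$. So we can take
$r_i=\max_k|g_k|^{1/d_k}$. Its values lie in $(0,1)$, because the $g_k$
generate $\fn_{i-1}$, which contains $\varpi$.

We work over $\mathbf{C}$. The projection
$f\colon\mathbf{N}_i\to\mathbf{N}_{i-1}$ is smooth and separated. The trace
map, and its composite with the cup product by the Kummer class of $t$,
define
\[
 Rf_!\Lambda(1)[2]\longrightarrow\Lambda\oplus\Lambda(1)[1].
\]
The stalks of $Rf_!$ are computed on the geometric fibers
\cite[Theorem 5.3.1]{Ber}, which are open annuli. So this map is an
isomorphism. By Poincar\'e duality \cite[Theorem 7.3.1]{Ber}, the unit and
the Kummer class of $t$ give
$\Lambda\oplus\Lambda(-1)[-1]\simeq Rf_*\Lambda$. In the same way, the
polydisk contributes nothing. The square of a Kummer class vanishes over
$\mathbf{C}$. Hence the cohomology is the exterior algebra on the classes
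of $t_1,\ldots,t_n$, where $t_i$ is the element $t$ of $A_i$.

In the proof of Proposition \ref{tower}, the map $\beta\gamma$ sends $X$ to
$[\varpi](X)/X$, and $u\star X$ to $u\star[\varpi](X)$. By induction, $t_n$
maps to $X_n$, and $t_i$ maps to $X_i/X_{i+1}$ for $i<n$. So the classes of
the $X_i$ also form a basis in degree one. They are defined over
$\widehat{K}^{\mathrm{ur}}$, and hence fixed by the inertia group. The group
$\cO_D^\times$ preserves the ideal $(X_i)$, which defines the locus where
the universal point is killed by $\varpi^{n-i}$. Every unit of $R_{h,n}$ is
an $\ell^j$-th power. Therefore $\cO_D^\times$ fixes these classes.
\end{proof}

\begin{rem}
With $\overline{\mathbb{Q}}_\ell$-coefficients, the cohomology of the whole
Lubin-Tate tower is known by global methods (\cite{Boy}, \cite{Dat}). The
assumption $h>n$ cannot be dropped from Theorem \ref{cohthm}: the curve
$\mathbf{X}^2_1(\fp^2)$ has genus $q(q-1)/2$ by \cite[Section 3]{IT}.
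\end{rem}

\end{document}
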